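\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A short proof of the Tits alternative for locally monotonic homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malicet and Militon extended Margulis' alternative from the circle to compact subsets of the line: a group of locally monotonic homeomorphisms with no invariant probability measure contains a free group of rank $2$. We give an elementary proof of their theorem. It combines the Hahn--Banach theorem with a first moment estimate over the words of a fixed length, and needs no ergodic theory.
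\end{abstract}

\section{Introduction}

\subsection{Context}

By a theorem of Tits \cite{Tits}, a finitely generated linear group without nonabelian free subgroups is virtually solvable. Margulis \cite{Mar} found a dynamical counterpart: a group of circle homeomorphisms without nonabelian free subgroups has an invariant probability measure. See \cite{Ghys} and \cite{Gla} for other proofs. The same alternative holds for the subgroups of Thompson's group $V$ acting on the Cantor set, by Hurtado and Militon \cite{HM}. Gilabert Vio \cite{GV1} gave a shorter proof of this result and extended it to almost automorphisms of trees.

Malicet and Militon \cite{MM} established the alternative for all groups of locally monotonic homeomorphisms of a compact subset of $\R$. The difficulty is that a long product of generators may cut an interval into many pieces. Their proof, the only one we know in this generality, starts from the entropy of a stationary measure and obtains exponential local contraction for a random walk, following \cite{Mal}. It then proves a convergence theorem for the inverse walk, and deduces that break points and repellors concentrate near finitely many points. In this article we give a proof which avoids these three steps.

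\subsection{Main theorem}

Throughout, $K$ is a nonempty compact subset of $\R$. A homeomorphism of $K$ is \emph{locally monotonic} if each point has a neighborhood in $K$ on which it is increasing or decreasing.

\begin{theorem}[Malicet--Militon \cite{MM}]\label{main}
Any group $G$ of locally monotonic homeomorphisms of $K$ has at least one of the following properties.
\begin{enumerate}
\item It contains a free group of rank $2$.
\item It leaves invariant a Borel probability measure on $K$.
\end{enumerate}
\end{theorem}

The only results that we use without proof are the Hahn--Banach theorem and the Riesz representation theorem. We do not recover the finer description of the random walk given in \cite{MM}.

\subsection{The ping-pong argument}\label{pingpong}

An \emph{interval} of $K$ is a nonempty subset $I\subset K$ which contains every point of $K$ lying between two points of $I$. It need not be open or closed, and it may be a single point. The free group will come from the following proposition.

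\begin{proposition}\label{key}
Let $G$ be a group of locally monotonic homeomorphisms of $K$ with no invariant probability measure. There exist an integer $q$ and $\rho\in(0,1)$ with the following property. For every $n\geq 1$, there is a random pair $(g,U)$, with $g\in G$ and $U\subset K$, which takes finitely many values and satisfies:
\begin{enumerate}
\item[(i)] $g(K\setminus U)\subset U$;
\item[(ii)] $U$ is a union of at most $qn$ intervals;
\item[(iii)] $\Prob(x\in U)\leq 2\rho^n$ for every $x\in K$.
\end{enumerate}
\end{proposition}

To play ping-pong we need several such sets which are disjoint. Independent choices provide them.

\begin{lemma}\label{disjoint}
Let $U$ and $U'$ be independent random subsets of $K$ taking finitely many values, each value being a union of at most $N$ intervals. If $\Prob(x\in U)\leq\ep$ and $\Prob(x\in U')\leq\ep$ for every $x\in K$, then
$$\Prob(U\cap U'\neq\emptyset)\leq 2N\ep.$$
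\end{lemma}

\begin{proof}
When two closed intervals meet, one contains the left endpoint of the other. To adapt this to arbitrary intervals, fix a finite set $F\subset K$ which meets every nonempty value of $U\cap U'$. Write each value $V$ of $U$ or $U'$, once and for all, as a union of at most $N$ intervals. Let $L(V)$ be the set of points $\min(I\cap F)$, where $I$ ranges over those of these intervals which meet $F$. Thus $|L(V)|\leq N$.

If $U$ meets $U'$, some point $z\in F$ lies both in an interval $I$ of $U$ and in an interval $I'$ of $U'$. The larger of $\min(I\cap F)$ and $\min(I'\cap F)$ lies between the smaller one and $z$, so it belongs to $I\cap I'$. Hence $L(U)$ meets $U'$, or $L(U')$ meets $U$. By independence, each of these two events has probability at most $N\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{key}]
Suppose that $G$ has no invariant probability measure, and take four independent copies $(g_j,U_j)$, $1\leq j\leq 4$, of the pair $(g,U)$. The sets $U_j$ are nonempty by (i). By Lemma \ref{disjoint}, the probability that two of them meet is at most $24qn\rho^n$, which is less than $1$ for large $n$. So we can fix an outcome for which they are pairwise disjoint.

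Let $a=g_2g_1$ and $b=g_4g_3$. By (i) we have $a(K\setminus U_1)\subset g_2(U_1)\subset U_2$, and likewise $b(K\setminus U_3)\subset U_4$. What remains is the classical ping-pong argument. Attach to the four letters the sets
$$D(a^{-1})=U_1,\qquad D(a)=U_2,\qquad D(b^{-1})=U_3,\qquad D(b)=U_4.$$
Each letter $c$ maps $K\setminus D(c^{-1})$ into $D(c)$. Given a nonempty reduced word $c_r\cdots c_1$, choose a point $x$ outside $D(c_1^{-1})\cup D(c_r)$. By induction, $c_k\cdots c_1(x)\in D(c_k)$ for $1\leq k\leq r$, so the word moves $x$. Hence $a$ and $b$ freely generate a free group.
\end{proof}

\subsection{Outline of the proof}

We prove Proposition \ref{key} in three steps.
\begin{enumerate}
\item The absence of an invariant measure yields finitely many elements of $G$, each equipped with a positive step function which we call its weight.
\item We take a random product $g$ of $n$ of these elements and multiply the weights along trajectories. The trajectory which \emph{starts} at a given point has weight less than $1$, and the trajectory which \emph{ends} at a given point has weight at least $1$, except with exponentially small probability. The set $U$ consists of the points where one of these two predictions fails.
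\item Each letter adds a bounded number of cuts, so $U$ is made of $O(n)$ intervals. We never need to know where the cuts are.
\end{enumerate}

The separate ingredients are classical. The first step begins with the duality argument behind Dixmier's criterion for invariant means \cite{Dix}, and the use of exponential weights is Chernoff's method \cite{Che}. The third step is the usual count of the discontinuities of a product of interval exchanges; break points are followed along a word in the same way in \cite{MM}. Playing ping-pong with independent random products is also a known idea: see \cite{Aou} for linear groups, and \cite{GV2}, \cite{Choi} for the circle.

\section{Preliminaries}

By a \emph{partition} we always mean a partition of $K$ into finitely many intervals. A \emph{cut} is a decomposition of $K$ into two intervals. A partition into $p$ intervals amounts to a set of $p-1$ cuts, so two partitions into $p$ and $q$ intervals have a common refinement into at most $p+q-1$ intervals.

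A \emph{step function} is a real function which is constant on each interval of some partition. By uniform continuity, every continuous function on $K$ is a uniform limit of step functions.

The following definition and lemma are essentially those of \cite{MM}. We include the proof.

\begin{definition}
A bijection $g$ of $K$ is \emph{regular} on an interval $I$ if $g$ is monotonic on $I$ and $g(I)$ is an interval.
\end{definition}

In this case $g$ induces a bijection between the subintervals of $I$ and those of $g(I)$. In particular, $g$ is regular on every subinterval of $I$. If moreover $h$ is regular on $g(I)$, then $hg$ is regular on $I$.

\begin{lemma}\label{regular}
A locally monotonic homeomorphism $g$ of $K$ is regular on each interval of some partition.
\end{lemma}

\begin{proof}
Let $x\in K$, and let $I\ni x$ be an interval, open in $K$, on which $g$ is monotonic. The open set $g(I)$ contains an interval $J\ni g(x)$ which is open in $K$. By monotonicity, the subset $g^{-1}(J)$ of $I$ is an interval. It is an open neighborhood of $x$ on which $g$ is regular. Cover $K$ by finitely many such intervals, and cut $K$ at the ends of each of them. Every interval of the resulting partition lies in a member of the cover.
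\end{proof}

\section{Weights}

In this section and the next one, $G$ is as in Proposition \ref{key}.

\begin{lemma}\label{weights}
There exist elements $s_1,\ldots,s_m$ of $G$, not necessarily distinct, positive step functions $w_1,\ldots,w_m$ and $\rho\in(0,1)$ such that, for every $x\in K$,
\begin{equation}\label{onestep}
\frac1m\sum_{i=1}^m w_i(x)\leq\rho
\qquad\mbox{and}\qquad
\frac1m\sum_{i=1}^m \frac{1}{w_i(s_i^{-1}x)}\leq\rho.
\end{equation}
\end{lemma}

\begin{proof}
In $C(K,\R)$, consider the subspace spanned by the functions $f\circ s^{-1}-f$, with $f$ continuous and $s\in G$, and the open convex cone of everywhere positive functions. If they were disjoint, the Hahn--Banach theorem would give a continuous linear form which vanishes on the subspace and is positive on the cone. By the Riesz representation theorem, a multiple of this form would be a $G$-invariant probability measure.

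So the subspace meets the cone. After rescaling, we get elements $s_1,\ldots,s_{m-1}$ of $G$ and continuous functions $f_1,\ldots,f_{m-1}$ such that $\sum_{i<m}(f_i\circ s_i^{-1}-f_i)\geq 3$. Replace each $f_i$ by a step function so close to it that this sum remains at least $2$. Set $s_m=\mathrm{id}$ and $f_m=-1-\sum_{i<m}f_i$. Then
$$\sum_{i=1}^m f_i=-1\qquad\mbox{and}\qquad\sum_{i=1}^m f_i\circ s_i^{-1}\geq 1.$$
Let $M=\max_i\|f_i\|_\infty$ and $w_i=e^{tf_i}$, where $0<t\leq 1/M$. Since $e^u\leq 1+u+u^2$ for $|u|\leq 1$, both averages in (\ref{onestep}) are at most $\rho=1-t/m+t^2M^2$. For small $t$ we have $\rho<1$.
\end{proof}

\section{Random products}

Fix $n\geq 1$, and choose $i_1,\ldots,i_n$ independently and uniformly in $\{1,\ldots,m\}$. Let $h_0=\mathrm{id}$ and, for $1\leq k\leq n$,
$$h_k=s_{i_k}\cdots s_{i_1},\qquad W_k(x)=\prod_{j=1}^k w_{i_j}(h_{j-1}x).$$
We write $g=h_n$ and $W=W_n$.

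\subsection{Direct and inverse trajectories}

\begin{lemma}\label{moments}
For every $x\in K$, we have $\E[W(x)]\leq\rho^n$ and $\E[1/W(g^{-1}x)]\leq\rho^n$.
\end{lemma}

\begin{proof}
The point $h_{j-1}x$ depends only on $i_1,\ldots,i_{j-1}$. Average $W(x)$ over $i_n$, then over $i_{n-1}$, and so on down to $i_1$. At each step the index occurs only in the last remaining factor, whose average is at most $\rho$ by the first inequality of (\ref{onestep}).

For the second estimate, let $y_j=h_jg^{-1}x$, so that $y_n=x$ and $y_{j-1}=s_{i_j}^{-1}y_j$. The point $y_j$ depends only on $i_{j+1},\ldots,i_n$, and
$$\frac{1}{W(g^{-1}x)}=\prod_{j=1}^n\frac{1}{w_{i_j}(s_{i_j}^{-1}y_j)}.$$
This time, average over $i_1$, then over $i_2$, and so on up to $i_n$. At each step the index occurs only in the first remaining factor, whose average is at most $\rho$ by the second inequality of (\ref{onestep}).
\end{proof}

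\subsection{Counting intervals}

By Lemma \ref{regular}, there is a partition $\mathcal Q$ on each interval of which all the $s_i$ are regular and all the $w_i$ are constant. Let $q$ be its number of intervals, which does not depend on $n$.

\begin{lemma}\label{count}
For every choice of $i_1,\ldots,i_n$ and every $1\leq k\leq n$, there is a partition $\mathcal P_k$ into at most $qk$ intervals, on each of which $h_k$ is regular and $W_k$ is constant.
\end{lemma}

\begin{proof}
Take $\mathcal P_1=\mathcal Q$. Given $\mathcal P_k$, its image under $h_k$ is a partition into at most $qk$ intervals. This image and $\mathcal Q$ have a common refinement into at most $q(k+1)$ intervals. By regularity, their preimages under $h_k$ are intervals, which form a partition $\mathcal P_{k+1}$ refining $\mathcal P_k$. The map $h_k$ sends each interval of $\mathcal P_{k+1}$ into an interval of $\mathcal Q$. Hence, on each of them, $h_{k+1}=s_{i_{k+1}}h_k$ is regular and $W_{k+1}=W_k\cdot(w_{i_{k+1}}\circ h_k)$ is constant.
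\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{key}]
Set
$$U=\{W\geq 1\}\ \cup\ g(\{W<1\}).$$
A point $x\notin U$ satisfies $W(x)<1$, so $g(x)\in U$. This is (i). The set $U$ is obtained by taking, for each $I\in\mathcal P_n$, either the interval $I$ or the interval $g(I)$, according to the value of $W$ on $I$. This gives (ii). Finally, by Markov's inequality and Lemma \ref{moments},
$$\Prob(x\in U)\leq\Prob\big(W(x)\geq 1\big)+\Prob\big(1/W(g^{-1}x)>1\big)\leq 2\rho^n,$$
which is (iii).
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Complements}

We record three by-products of the argument.

\subsection{Open ping-pong sets}

The proof in \cite{MM} produces open ping-pong sets, and \cite{GV1} includes this requirement in the statement of the alternative. We can meet it too. Fix $x\in K$. If $x\in\overline I\setminus I$ for an interval $I$, then $K$ accumulates at $x$ from one side, and $I$ contains all the points of $K$ close enough to $x$ on that side. Only finitely many intervals occur in the values of $U$. So there are points $x^-,x^+\in K$ such that $U$ meets $\{x^-,x,x^+\}$ whenever $x\in\overline U$, and therefore $\Prob(x\in\overline U)\leq 6\rho^n$.

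The closure of an interval is an interval, so Lemma \ref{disjoint} allows us to make the four sets $\overline{U_j}$ pairwise disjoint. We can then replace the $U_j$ by pairwise disjoint open neighborhoods, since (i) is preserved when $U$ is enlarged.

\subsection{Linearly ordered sets}

Intervals, partitions, step functions and regularity make sense in any linearly ordered set, and the topology can be dropped altogether.

\begin{theorem}\label{ordered}
Let $X$ be a nonempty linearly ordered set. Let $G$ be a group of bijections of $X$, each of which is regular on the intervals of some partition. If $G$ contains no free group of rank $2$, then there is a $G$-invariant positive linear form $\ell$ on the space of step functions such that $\ell(1)=1$.
\end{theorem}

\begin{proof}
The space of step functions is $G$-invariant, and its everywhere positive elements form an open convex cone for the uniform norm. If there is no such form $\ell$, the Hahn--Banach argument of Lemma \ref{weights}, applied in this space, directly gives the step functions $f_i$. The conclusion of Lemma \ref{regular} holds by assumption, and the rest of the proof of Theorem \ref{main} uses only the order.
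\end{proof}

This applies to groups of generalized interval exchange transformations, with no need to blow up their discontinuities. It also contains Margulis' theorem: identify the circle with $[0,1)$ and extend $\ell$ to the uniform limits of step functions, which include the continuous functions on the circle.

\subsection{Random free subgroups}

The random walk can be prescribed in advance. For circle homeomorphisms, the following statement is due to Choi \cite{Choi}, without the finiteness assumption, after work of Gilabert Vio \cite{GV2}.

\begin{proposition}
Let $P$ be a probability measure whose support is a finite set of locally monotonic homeomorphisms of $K$ with no common invariant probability measure. There exist $C>0$ and $\theta\in(0,1)$ such that, for every $n\geq 2$, two independent elements of law $P^{*n}$ generate a free group of rank $2$ with probability at least $1-C\theta^n$.
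\end{proposition}

\begin{proof}
Write $P=\sum_i p_i\delta_{s_i}$ with $p_i>0$, and draw the indices $i_j$ according to $(p_i)$. The Hahn--Banach argument of Lemma \ref{weights}, with $s$ restricted to the support of $P$, gives step functions $f_i$ such that $\sum_i p_i(f_i\circ s_i^{-1}-f_i)\geq 2$. Let $u=1+\sum_i p_if_i$, and set
$$w_i=e^{t(f_i-u)},\qquad v_i=e^{t(u-f_i\circ s_i^{-1})}.$$
For small $t>0$, both $\sum_i p_iw_i$ and $\sum_i p_iv_i$ are at most $1-t+O(t^2)$ uniformly on $K$, hence at most some $\rho<1$. With the notation of Lemma \ref{moments},
$$\frac{1}{W(g^{-1}x)}=e^{t(u(y_0)-u(y_n))}\prod_{j=1}^n v_{i_j}(y_j).$$
The first factor is bounded independently of $n$. So Lemma \ref{moments}, and with it Proposition \ref{key}, holds for $g$ of law $P^{*n}$, up to a constant factor in front of $\rho^n$.

Now split the two independent products as $a=g_2g_1$ and $b=g_4g_3$, where the four factors are independent and have length $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. By Lemma \ref{disjoint}, the associated sets $U_j$ are pairwise disjoint with probability $1-O(n\rho^{n/2})$. We conclude as in Section \ref{pingpong}.
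\end{proof}

\end{document}
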